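\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ph}{\varphi}
\newcommand{\q}{/\!\!/}
\newcommand{\nz}[1]{\langle #1\rangle_q}

\begin{document}
\begin{center}
{\LARGE\textsf{Duality Admissibility and a Line--Plane Formula}}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Doryn proved that log-divergent graphs with 3 to 18 loops are duality admissible. We give a short proof by linear algebra, which counts lines and planes in the kernel of the graph Laplacian. It needs no upper bound on the loop number, and so it also proves Doryn's conjecture. The same count shows that the $c_2$ invariants in position, momentum, parametric and dual parametric space agree for every log-divergent graph with at least 3 loops.
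\end{abstract}

\section{Introduction}
Many Feynman periods of $\phi^4$ theory are multiple zeta values \cite{BrKr}, and this has led to the study of the hypersurfaces on which the integrands have their poles \cite{BEK}. The point counts of these hypersurfaces over finite fields \cite{Sta,Ste} are very complicated in general \cite{BB}. Their residues modulo $q^3$ are more accessible, and are expected to depend only on the period \cite{Sch,BrSch}. In particular, they should not depend on the integral chosen to represent the period.
\medskip

Let $G$ be a connected graph with $N_G$ edges, $n_G+1$ vertices and $h_G=N_G-n_G$ loops. Multiple edges and self-loops are allowed. Its graph polynomial and its dual graph polynomial are the sums over spanning trees
\begin{equation}\label{polys}
\Psi_G=\sum_T\prod_{e\notin T}\alpha_e,\qquad \ph_G=\sum_T\prod_{e\in T}\alpha_e .
\end{equation}
One calls $G$ \emph{log-divergent} if $N_G=2h_G$, that is, if $n_G=h_G$. For an integer polynomial $f$ in $m$ variables and a prime power $q$, let $[f]_q$ be the number of zeros of $f$ in $\FF_q^m$. If $G$ is log-divergent and $h_G\geq3$, then $q^2$ divides $[\Psi_G]_q$ and $[\ph_G]_q$, and one sets
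\begin{equation}
c_2(G)_q=[\Psi_G]_q/q^2 \bmod q,\qquad c_2(G)^{dual}_q=[\ph_G]_q/q^2 \bmod q .
\end{equation}
The propagators in momentum and position space give two more invariants, $c_2(G)_q^{mom}$ and $c_2(G)_q^{pos}$, which are recalled in Section 5.

The equality $c_2=c_2^{dual}$ was observed for $\phi^4$ graphs by Schnetz \cite[Remark 2.11]{Sch}. Brown, Schnetz and Yeats \cite{BSY} proved $c_2^{mom}=c_2$. Doryn \cite{D1} proved $c_2^{pos}=c_2^{dual}$, and he deduced $c_2=c_2^{dual}$ from a hypothesis that he named \emph{duality admissibility}. It asks that $q^3$ divide $[\ph_\gamma]_q$ for a certain range of sub-quotients $\gamma$ of $G$ (Definition \ref{adm}). He conjectured that the hypothesis always holds \cite[Conjecture 1.2]{D2}, and obtained the following result.

\begin{theorem}[{\cite[Theorem 5.3]{D2}}]\label{old}
Every log-divergent graph with $3\leq h_G\leq18$ is duality admissible.
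\end{theorem}

Doryn's proof eliminates the variables of a cycle of length at most 4, using dual Dodgson identities and the Chevalley--Warning theorem. A computer search supplies such a cycle, and this is the source of the bound 18. We know of no other proof, and the duality invariance of $c_2$ for general graphs is listed as unknown in \cite[\S5.3]{PY}.

The proof given here does not look at the cycles of $G$, and the bound disappears (Theorems \ref{main} and \ref{four}).

\begin{theorem}\label{new}
Every log-divergent graph $G$ with $h_G\geq3$ is duality admissible, and for every prime power $q$ it satisfies
\[
c_2(G)^{mom}_q=c_2(G)_q=c_2(G)^{dual}_q=c_2(G)^{pos}_q.
\]
\end{theorem}

The idea is as follows. In a non-zero $\FF_q$-vector space, the number of lines minus $q$ times the number of planes is $1$ modulo $q^3$. So, instead of counting the singular members of a linear family of matrices, one may count the lines and planes in their kernels. Killing a given line or plane is a linear condition on the parameters. For a plane, the symmetry of the matrix makes one equation redundant, and this yields exactly the power of $q$ that is needed.

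Several ingredients have a history. The count of lines and planes is a truncation of the classical M\"obius identity for the lattice of subspaces \cite[\S3.10]{EC}. Pairs consisting of a matrix and a line in its kernel form Bloch's incidence variety; see \cite[\S4]{BEK} and \cite{BDSW}, where the projection to the line is also studied. Other incidence schemes of symmetric forms are counted in \cite{BB}, and pairs of kernel vectors are counted by corank in \cite[\S3]{BSY}. What we add is the use of kernel planes together with the redundant equation.

Section 2 recalls the matrix-tree theorem, which is the only result on graph polynomials that we quote. Section 3 contains the count, and the main theorem follows in Section 4. Section 5 is not needed for Theorem \ref{old}. It proves the equality of the four invariants directly, without using the results of \cite{BSY,D1,D2}.

\section{Graph polynomials as determinants}
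Orient the edges of $G$ and put $E=E(G)$. Let $B_\ph$ be the $N_G\times n_G$ matrix obtained from the signed edge--vertex incidence matrix by removing the column of one vertex. Let $B_\Psi$ be an $N_G\times h_G$ matrix whose columns are a basis of $H_1(G,\ZZ)\subset\ZZ^E$. Write $\Delta(\alpha)$ for the diagonal matrix of the edge variables. The matrix-tree theorem, in its vertex form and its cycle form (see \cite{Sta} and \cite[\S2]{BEK}), states that
\begin{equation}\label{mtt}
\ph_G=\det\big(B_\ph^t\,\Delta(\alpha)\,B_\ph\big),\qquad
\Psi_G=\det\big(B_\Psi^t\,\Delta(\alpha)\,B_\Psi\big).
\end{equation}
The determinant of an empty matrix is $1$.

Let $f$ be a multilinear polynomial in the edge variables, and let $I,J\subset E$ be disjoint. We write $f^J_I$ for the result of differentiating $f$ with respect to each $\alpha_e$, $e\in J$, and setting $\alpha_e=0$ for $e\in I$. It is regarded as a polynomial in the remaining $N_G-|I|-|J|$ variables. Empty indices are omitted.

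\begin{lemma}\label{minor}
Let $f$ be $\ph_G$ or $\Psi_G$. If $f^J_I\neq0$, then $f^J_I$ is the determinant of a symmetric matrix of size $\deg f-|J|$ whose entries are integer linear forms in the remaining variables.
\end{lemma}
\begin{proof}
The monomials of $\ph^J_I$ correspond to the spanning trees $T$ that contain $J$ and avoid $I$. If there is such a tree, then $J$ is a forest, and the graph $G\backslash I\q J$ obtained by deleting $I$ and contracting $J$ is connected. Its spanning trees are the sets $T\backslash J$. Hence $\ph^J_I=\ph_{G\backslash I\q J}$. In the same way, a non-zero $\Psi^J_I$ equals $\Psi_{G\backslash J\q I}$. Now apply (\ref{mtt}) to these graphs. The size of the matrix is the degree of its determinant.
\end{proof}

\section{$\FF_q$-rational points and a line--plane formula}
Lines and planes will always be linear subspaces. Let $\ell_k$ be the number of lines and $p_k$ the number of planes in $\FF_q^k$.

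\begin{lemma}\label{lp}
One has $\ell_0=p_0=0$, and $\ell_k-qp_k\equiv1 \bmod q^3$ for all $k\geq1$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear. Next, $(\ell_1,p_1)=(1,0)$ and $(\ell_2,p_2)=(1+q,1)$. For $k\geq3$ we have $\ell_k\equiv1+q+q^2 \bmod q^3$ and
\[
p_k=\frac{(1-q^k)(1-q^{k-1})}{(1-q)(1-q^2)}\equiv1+q \mod q^2.\qedhere
\]
\end{proof}

In the rest of this section, $M(\alpha)$ is any symmetric $d\times d$ matrix whose entries are linear forms in $\alpha\in\FF_q^m$. For a subspace $U\subset\FF_q^d$ and for $r=1,2$, put
\begin{equation}
L_U=\{\alpha\in\FF_q^m:\ U\subset\ker M(\alpha)\},\qquad A_r=\sum_{\dim U=r}\#L_U .
\end{equation}
Each $L_U$ is a linear subspace of $\FF_q^m$, so $\#L_U=q^{\dim L_U}$.

\begin{proposition}[line--plane formula]\label{formula}
One has
\begin{equation}\label{lpf}
[\det M]_q\equiv A_1-qA_2 \mod q^3 .
\end{equation}
Moreover, $\dim L_U\geq m-d$ if $U$ is a line, and $\dim L_U\geq m-2d+1$ if $U$ is a plane.
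\end{proposition}
\begin{proof}
Let $k(\alpha)=\dim\ker M(\alpha)$. Counting the pairs $(\alpha,U)$ with $U\subset\ker M(\alpha)$ in two ways gives
\begin{equation}\label{double}
A_1=\sum_\alpha\ell_{k(\alpha)},\qquad A_2=\sum_\alpha p_{k(\alpha)} .
\end{equation}
Thus (\ref{lpf}) follows from Lemma \ref{lp}.

If $U$ has basis $u$, then $L_U$ is defined by the $d$ linear equations $M(\alpha)u=0$. If $U$ has basis $u,v$, then $L_U$ is defined by the $2d$ linear equations $M(\alpha)u=M(\alpha)v=0$. Since $M$ is symmetric,
\[
v^t\big(M(\alpha)u\big)-u^t\big(M(\alpha)v\big)=0\quad\text{for all }\alpha .
\]
This is a non-trivial linear relation among the $2d$ equations, because its coefficients are the coordinates of $v$ and $-u$. So their rank is at most $2d-1$.
\end{proof}

\begin{corollary}\label{div}
Let $s\in\{1,2,3\}$. If $m-d\geq s$ and $m-2d\geq s-2$, then $q^s$ divides $[\det M]_q$.
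\end{corollary}
\begin{proof}
Every summand of $A_1$ is divisible by $q^s$, and every summand of $A_2$ is divisible by $q^{s-1}$.
\end{proof}

For example, $q^3$ divides $[\ph_G]_q$ for every connected graph with $N_G>2n_G$ and $n_G\geq2$. For graphs with a 4-face this is \cite[Theorem 4.4]{D2}.

\section{Duality admissibility}
\begin{definition}[{\cite[Definition 3.10]{D2}}]\label{adm}
A log-divergent graph $G$ with $n_G\geq3$ is \emph{duality admissible} if
\begin{equation}\label{cond}
[\ph^J_I]_q\equiv0\mod q^3
\end{equation}
for every prime power $q$ and every sub-quotient $G\backslash I\q J$ with $|J|>|I|$ and $|I|\leq n_G-3$.
\end{definition}

\begin{remark}
Here $I$ and $J$ are any disjoint sets of edges with $|J|\leq n_G$, and we allow $\ph^J_I=0$. The bound on $|J|$ is implicit in \cite{D2}, and nothing is lost by it. Indeed, for $|J|>n_G$ the polynomial $\ph^J_I$ vanishes identically. Then (\ref{cond}) is trivial if at least three variables remain. If fewer remain it cannot be intended, since $J=E$ would disqualify every graph.
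\end{remark}

We can now prove the main theorem, which contains Theorem \ref{old}.

\begin{theorem}\label{main}
Every log-divergent graph $G$ with $h_G\geq3$ is duality admissible.
\end{theorem}
\begin{proof}
Put $n=n_G=h_G$ and let $I,J$ be as in the definition. The polynomial $\ph^J_I$ has $m=2n-|I|-|J|$ variables. With $d=n-|J|\geq0$ we have
\begin{equation}\label{md}
m-d=n-|I|,\qquad m-2d=|J|-|I| .
\end{equation}
So the conditions on $I$ and $J$ say exactly that $m-d\geq3$ and $m-2d\geq1$. If $\ph^J_I=0$, then it has $q^m$ zeros, and $m\geq3$. Otherwise it is a symmetric determinant of size $d$ by Lemma \ref{minor}, and Corollary \ref{div} with $s=3$ gives (\ref{cond}).
\end{proof}

\section{Four representations and Conclusion}
The second assertion of Theorem \ref{new} follows from Theorem \ref{main} and the results of \cite{BSY,D1}. We give a direct proof instead.

In this section $G$ is log-divergent, $n=n_G=h_G\geq3$, and $f,g$ are the polynomials $\ph_G,\Psi_G$ in either order. Both have degree $n$ in $2n$ variables, so $q^2$ divides $[f]_q$ by Corollary \ref{div}. Let $b_e$ be the rows of the matrix $B_f$ from Section 2. For $x,y,x',y'\in\FF_q^n$ put
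\begin{equation}
Q_e=(b_ex)(b_ey)+(b_ex')(b_ey'),\qquad D_f=\prod_{e\in E}Q_e .
\end{equation}
The $Q_e$ are the inverse propagators for the split metric of \cite[\S3]{BSY}. They are those of momentum space if $f=\Psi_G$, and those of position space, with one vertex at the origin, if $f=\ph_G$. The remaining two invariants are
\begin{equation}
c_2(G)_q^{mom}=[D_\Psi]_q/q^2\bmod q,\qquad c_2(G)_q^{pos}=[D_\ph]_q/q^2\bmod q .
\end{equation}

It is convenient to count non-zeros. For a polynomial $P$ in $m$ variables write $\nz{P}=q^m-[P]_q$, so that $\nz{0}=0$. For $s\in\{1,2,3\}$ and disjoint $I,J\subset E$, Lemma \ref{minor}, Corollary \ref{div} and (\ref{md}) give
\begin{equation}\label{star}
\nz{f^J_I}\equiv0\bmod q^s\quad\text{if}\quad |I|\leq n-s\ \text{ and }\ |J|-|I|\geq s-2 .
\end{equation}

The next lemma is a sign-free form of the inclusion--exclusion formula of Stanley and Stembridge (\cite[Proposition 4.1]{Ste}, see also \cite[Lemma 2.3]{Sch}).

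\begin{lemma}\label{cremona}
Let $F$ be a finite set, and let $P=\sum_{S\subset F}a_S\prod_{e\in S}\alpha_e$ and $R=\sum_{S\subset F}a_S\prod_{e\in F\backslash S}\alpha_e$ with $a_S\in\ZZ$. Then
\[
\sum_{J\subset F}\nz{P^J}=\sum_{J\subset F}\nz{R^J}.
\]
\end{lemma}
\begin{proof}
Count the points $(u_e:v_e)_{e\in F}$ of $\PP^1(\FF_q)^F$ at which
\[
\sum_{S\subset F}a_S\prod_{e\in S}u_e\prod_{e\in F\backslash S}v_e\neq0 .
\]
Sort them by the set $J=\{e:v_e=0\}$, and use the coordinates $(1:0)$ on $J$ and $(\alpha_e:1)$ outside $J$. The displayed polynomial becomes $P^J$, so the count is $\sum_J\nz{P^J}$. Sorting by $\{e:u_e=0\}$ instead gives $\sum_J\nz{R^J}$.
\end{proof}

\begin{proposition}\label{dual}
\textbf{i)} $\nz{f}\equiv\nz{g}\bmod q^3$.\\
\textbf{ii)} $q^{|I|}\nz{f_I}\equiv0\bmod q^3$ for every non-empty $I\subset E$.
\end{proposition}
\begin{proof}
Part (ii) is trivial for $|I|\geq3$, so let $0\leq|I|\leq2$. By (\ref{polys}), Lemma \ref{cremona} applies to $F=E\backslash I$, $P=f_I$ and $R=g^I$. Hence
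\[
\sum_{J\subset E\backslash I}\nz{f^J_I}=\sum_{J\subset E\backslash I}\nz{g^{I\cup J}} .
\]
On the left, the terms with $J\neq\emptyset$ are divisible by $q^{3-|I|}$, by (\ref{star}) with $s=3-|I|$. On the right, the terms with $I\cup J\neq\emptyset$ are divisible by $q^3$, by (\ref{star}) for $g$ with $s=3$. This proves (i) when $I$ is empty, and (ii) otherwise.
\end{proof}

The last step is the Schwinger trick over $\FF_q$. We follow the computation of \cite[\S3]{BSY}, written with characters. Proposition \ref{formula} replaces the study of the singular locus that is needed there.

\begin{proposition}\label{schwinger}
One has $\nz{D_f}\equiv\nz{f}\bmod q^3$.
\end{proposition}
\begin{proof}
Put $M(\alpha)=B_f^t\Delta(\alpha)B_f$ and $k(\alpha)=\dim\ker M(\alpha)$, and let $\chi$ be a non-trivial additive character of $\FF_q$. We have $\sum_e\alpha_eQ_e=x^tM(\alpha)y+x'^tM(\alpha)y'$. Summing first over $x$ and $x'$ gives
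\[
\sum_{x,y,x',y'}\chi\Big(\sum_e\alpha_eQ_e\Big)=q^{2n+2k(\alpha)} .
\]
The indicator function of $Q_e\neq0$ is $1-q^{-1}\sum_{\alpha_e\in\FF_q}\chi(\alpha_eQ_e)$. Expand the product of these $2n$ functions, with $I$ the set of factors from which the term $1$ is taken, and sum over $x,y,x',y'$. The result is
\[
\nz{D_f}=\sum_{I\subset E}(-q)^{|I|}\sum_{\alpha\in\FF_q^E,\ \alpha|_I=0}q^{2k(\alpha)} .
\]
The terms with $k(\alpha)=0$ add up to $\sum_I(-q)^{|I|}\nz{f_I}$, which is congruent to $\nz{f}$ modulo $q^3$ by Proposition \ref{dual}(ii). Any other term is divisible by $q^3$ unless $I=\emptyset$ and $k(\alpha)=1$, in which case it equals $q^2$. It remains to show that $q$ divides the number of $\alpha$ with $k(\alpha)=1$.

By the proof of Lemma \ref{lp}, $\ell_k-p_k$ is $1$ for $k=1$ and is divisible by $q$ for all other $k$. By (\ref{double}), the number in question is therefore congruent to $A_1-A_2$ modulo $q$. Both $A_1$ and $A_2$ are divisible by $q$, by Proposition \ref{formula} with $m=2n$ and $d=n$.
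\end{proof}

\begin{theorem}\label{four}
For every log-divergent graph $G$ with $h_G\geq3$ and every prime power $q$,
\[
c_2(G)^{mom}_q=c_2(G)_q=c_2(G)^{dual}_q=c_2(G)^{pos}_q .
\]
\end{theorem}
\begin{proof}
Each of the polynomials $D_\Psi,\Psi_G,\ph_G,D_\ph$ has at least three variables, so its numbers of zeros and non-zeros are opposite modulo $q^3$. Propositions \ref{dual}(i) and \ref{schwinger} now give
\[
[D_\Psi]_q\equiv[\Psi_G]_q\equiv[\ph_G]_q\equiv[D_\ph]_q\mod q^3 .
\]
In particular all four numbers are divisible by $q^2$, and we may divide by it.
\end{proof}

We conclude with a description of the common value, valid for any girth. Take $M(\alpha)=B_f^t\Delta(\alpha)B_f$ in Proposition \ref{formula}. Then $q^3$ divides $A_1$, and $\dim L_U\geq1$ for every plane $U$. Hence
\begin{equation}
c_2(G)_q\equiv-\#\{\text{planes }U\subset\FF_q^n:\ \dim L_U=1\}\mod q .
\end{equation}
For $G=K_4$ and $f=\ph_G$, the matrix $M(\alpha)$ runs once through all symmetric $3\times3$ matrices. Each of the $1+q+q^2$ planes then has $\dim L_U=1$, and we recover the known value $c_2(K_4)_q=-1$.

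\end{document}
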